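# Transverse Instability of Electromigration Solitons: Growth Rate, Sharp Cutoff and Nonlinear Instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a line soliton on a current-carrying metal film is analyzed rigorously within Bradley's long-wave equations. Perturbations of small transverse wavenumber $k$ are proved to grow at the rate $\frac{319}{345}k^2+O(k^3)$, which corrects the formally derived coefficient $\frac8{15}$. A band of non-oscillatory instability is found at finite $k$. It ends at a sharp cutoff, beyond which no mode grows. The soliton is also proved to be nonlinearly unstable, both to localized perturbations and to periodic perturbations of large period.

## 1. Introduction

A solitary wave that is stable in a narrow channel need not survive in a wide one, as Kadomtsev and Petviashvili showed in 1970 [1]. For the Zakharov–Kuznetsov (ZK) equation this transverse instability is now well understood. Allen and Rowlands computed its growth rate [2], Rousset and Tzvetkov proved nonlinear instability [3], and Yamazaki proved that a critical period separates stability from instability [4].

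Solitons also travel over a metal film whose surface atoms are driven by an electric current. Bradley [5] derived the governing equations for long waves of small amplitude. In scaled variables moving with the soliton, they are

$$u_t-4u_x+\nabla^2u_x+\tfrac12\nabla\cdot(u\nabla\Psi)=0,\qquad \nabla^2\Psi=u_x. \tag{1}$$

Here $u$ is the surface displacement and $\Psi$ is the disturbance of the electrical potential. The line soliton is $u=\Psi_x=U\equiv12\,\mathrm{sech}^2x$, and all other amplitudes follow by rescaling. From a formal multiple scale expansion, Bradley concluded that perturbations of small wavenumber $k$ grow at the rate $\frac8{15}k^2$.

Jorge et al. later studied lumps of Eq. (1) asymptotically and numerically [6]. Linares, Pastor and Scialom proved local well-posedness on the soliton background, with the instability problem as their motivation [7]. We know of no proof of instability, and of no result at finite $k$. The ZK proofs rely on a conserved energy, and none is known for Eq. (1).

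Which wavenumbers grow, how quickly, and does the growth persist in the nonlinear problem? We first prove that long waves are unstable, with growth rate $\frac{319}{345}k^2+O(k^3)$. The difference from Ref. [5] comes from a slowly decaying potential ahead of the soliton. We then show that a wavenumber $k\ge4/3$ is unstable if and only if $k<k_c$, where $\sqrt{5/2}<k_c<2$. Finally, we prove nonlinear instability.

Our use of exponential weights follows Pego and Weinstein [8]. The nonlinear argument adapts Grenier's method [9], which was applied to line solitons in Ref. [3].

## 2. Equations of motion

Throughout, we write

$$S=\mathrm{sech}^2x,\qquad T=\tanh x,\qquad m=k^2,\qquad L=\partial_x^2+U-4 .$$

Put $u=U+v$ and $\nabla\Psi=(U,0)+\mathcal Ev$, where $\mathcal E=\nabla(\nabla^2)^{-1}\partial_x$ is a bounded Fourier multiplier. Eq. (1) becomes

$$v_t=\mathcal Av+\mathcal N(v,v),\qquad \mathcal N(v,w)=-\tfrac12(\mathcal Ev\cdot\nabla w+v_xw). \tag{2}$$

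On functions $f(x)e^{\pm iky}$, the linear operator $\mathcal A$ acts as $A_k=C_k+P_k$, where

$$C_kf=-f'''+(4+m)f',\qquad P_kf=-(Uf)'+\tfrac12U'G_kf. \tag{3}$$

Here $G_k=m(m-\partial_x^2)^{-1}$ is convolution with $\frac k2e^{-k|x|}$, and $G_0=0$. The problem $A_kf=\gamma f$ is the one posed in Ref. [5], and the potential perturbation is $\rho=-(G_kf)'/m$.

We call $k$ *unstable* if $A_k$, acting in $L^2(\mathbb R)$, has spectrum with $\mathrm{Re}\,\gamma>0$. Since $A_k$ differs from a skew-adjoint operator by $12ST(1-G_k)$, its spectrum satisfies $\mathrm{Re}\,\gamma\le5$.

Let $X_a$ and $X_a^3$ be the spaces in which $e^{ax}f$ belongs to $L^2$ and to $H^3$, respectively. On $X_a$, the operator $\gamma-C_k$ is a Fourier multiplier whose symbol has real part

$$\mathrm{Re}\,\gamma+a(4+m-a^2+3\xi^2). \tag{4}$$

We shall use three facts.

**(A)** Suppose that (4) is positive for all $\xi$ and all weights from $a$ to $b$. If $f\in X_a^3$ and $(\gamma-C_k)f\in X_b$, a shift of the Fourier contour gives $f\in X_b^3$.

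Because $U$ decays like $e^{-2|x|}$, this can be applied repeatedly to eigenfunctions. An unstable eigenfunction lies in $X_1^3$, and in $X_a^3$ for $0\le a<k$. Conversely, for $k>1$, an eigenfunction in $X_1$ with $\mathrm{Re}\,\gamma\ge0$ lies in $X_a^3$ for $0<a<k$. It lies in $H^3$ if $\mathrm{Re}\,\gamma>0$.

**(B)** The operator $K(\gamma,k)=(\gamma-C_k)^{-1}P_k$ is compact on $X_0$ for $\mathrm{Re}\,\gamma>0$, and on $X_1$ for $k>1$ and $\mathrm{Re}\,\gamma>-3$. In these regions the spectrum therefore consists of isolated eigenvalues of finite multiplicity, which vary continuously with $k$ [10]. By (4), the norms of $(\gamma-C_k)^{-1}$ and $(\gamma-C_k)^{-1}\partial_x$ on $X_1$ tend to zero as $|\gamma|\to\infty$ with $\mathrm{Re}\,\gamma\ge0$, uniformly for bounded $k$.

**(C)** $A_0=-\partial_xL$ is the linearized Korteweg–de Vries operator. Pego and Weinstein [8] proved that its only spectrum in $X_1$ with $\mathrm{Re}\,\gamma\ge0$ is the isolated eigenvalue $0$, of algebraic multiplicity two.

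To describe this eigenvalue, put $\dot U=3S(1-xT)$ and $\eta=\int_{-\infty}^x\dot U$. Then

$$A_0U'=0,\qquad A_0\dot U=-U',\qquad A_0^*U=0,\qquad A_0^*\eta=U.$$

The function $\eta-\frac32$ is odd. With $\langle f,g\rangle=\int fg\,dx$, we have

$$\langle U,\dot U\rangle=-\langle\eta,U'\rangle=36,\quad \langle\eta,\dot U\rangle=\tfrac92,\quad \int U^2=192,\quad\int U'^2=\tfrac{768}5,\quad\int U^3=\tfrac{9216}5 .$$

Let $Q$ be the spectral projection onto $\{r:\langle U,r\rangle=\langle\eta,r\rangle=0\}$. On this subspace $A_0$ is invertible.

## 3. Long-wave analysis

The limit $k\to0$ is singular, since $G_k$ is unbounded on $X_1$ for small $k>0$. The unbounded part has rank one:

$$G_kf=\sigma e^{-kx}+k^2V_kf,\qquad \sigma=\frac k2\int e^{kx}f\,dx,$$

$$V_kf=-\int_x^\infty\frac{\sinh k(x'-x)}k\,f(x')\,dx' .$$

The operator $V_k$ is bounded on $X_1$ and analytic in $k^2$ for $|k|<1$. The eigenvalue problem reads

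$$\gamma f=A_0f+k^2\left(f'+\tfrac12U'V_kf\right)+\tfrac12\sigma U'e^{-kx}. \tag{5}$$

Multiplying by $e^{kx}$ and integrating, we obtain

$$(\gamma+4k)\sigma=\frac{k^2}2\int e^{kx}\left(Uf+\tfrac k2U'V_kf\right)dx. \tag{6}$$

We may now treat $\sigma$ as an independent unknown. To see this, suppose that $f\in X_1^3$ and $\sigma\in\mathbb C$ solve Eqs. (5) and (6), with $0<k<1$ and $\mathrm{Re}\,\gamma>0$. By (A), $f\in H^3$. The same integration then gives Eq. (6) with $\frac k2\int e^{kx}f$ in place of $\sigma$. These two numbers are therefore equal, and $A_kf=\gamma f$.

Set

$$\gamma=k\Gamma,\qquad\sigma=k^2\Sigma,\qquad f=U'-k\beta\dot U+k^2r,\qquad r=Qr,$$

and write $W=f'+\frac12U'V_kf+\frac12\Sigma U'e^{-kx}$. We pair Eq. (5) with $U$ and with $\eta$, and also apply $Q$ to it. Together with Eq. (6), this gives the equivalent system

$$-36\Gamma\beta=\langle U,W\rangle, \tag{7}$$

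$$36(\beta-\Gamma)=k\left(\tfrac92\Gamma\beta+\langle\eta,W\rangle\right), \tag{8}$$

$$2(\Gamma+4)\Sigma=\int e^{kx}\left(-\tfrac12U^2-\beta U\dot U+kUr+\tfrac12U'V_kf\right)dx, \tag{9}$$

$$(k\Gamma-A_0)r=QW. \tag{10}$$

This system is analytic at $k=0$.

### 3.1 Leading order

Since $(V_0f)'=\int_x^\infty f$, we have

$$V_0U'=12(1-T),\qquad (V_kf)'=-U-k\beta(3-\eta)+O(k^2).$$

Integration by parts yields

$$\langle U,W\rangle=-\langle U',f\rangle-\tfrac14\langle U^2,(V_kf)'\rangle+\tfrac{k\Sigma}4\langle U^2,e^{-kx}\rangle
=\tfrac{1536}5+k(72\beta+48\Sigma)+O(k^2), \tag{11}$$

$$\langle\eta,W\rangle=6\langle\eta U',1-T\rangle-18\Sigma+O(k)=-72-18\Sigma+O(k). \tag{12}$$

At $k=0$, the right side of Eq. (9) is $-96-36\beta+96$. Hence at $k=0$,

$$\Gamma=\beta=\Gamma_0\equiv\pm i\sqrt{128/15},\qquad\Sigma=\Sigma_0\equiv-\frac{18\Gamma_0}{\Gamma_0+4}. \tag{13}$$

The linearization of Eqs. (7)–(10) at this point is block triangular in $(\Gamma,\beta)$, $\Sigma$ and $r$. Its diagonal blocks are invertible, by (C) and because $\Gamma_0\ne0,-4$. For each sign, the implicit function theorem gives a locally unique solution, analytic in $k$, with $r\in X_1^3$.

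### 3.2 Next order

Eliminating $\beta$ between Eqs. (7) and (8), and using Eqs. (11) and (12), we find

$$36\Gamma^2+\tfrac{1536}5+k\left[\tfrac92\Gamma^3+(48-18\Gamma)\Sigma\right]=O(k^2). \tag{14}$$

Thus $\gamma=\Gamma_0k+\gamma_2k^2+O(k^3)$, where

$$\gamma_2=\frac8{15}+\frac{24-9\Gamma_0}{2(\Gamma_0+4)}=\frac8{15}+\frac9{23}-\frac{225}{184}\Gamma_0 . \tag{15}$$

The real part is positive, so both branches are eigenvalues in $L^2$ for small $k>0$.

Setting $\Sigma=0$ in Eq. (14) reproduces Bradley's value $\gamma_2=\frac8{15}$. In Ref. [5], each term in the expansion of $\rho$ is made to vanish ahead of the soliton by a choice of the zero of potential. That choice is not available when $k\neq0$, because a constant multiple of $e^{iky}$ carries a transverse field. The actual potential has the tail $k\Sigma e^{-kx}$, which supplies the additional $\frac9{23}$.

### 3.3 Absence of other growing modes

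Consider any sequence of unstable eigenpairs with $k\to0$ and $\|f\|_{X_1}=1$. Since $|\gamma+4k|\ge4k$, Eq. (6) gives $\sigma=O(k)$. By Eq. (5) and (B), $\gamma$ is bounded and $f$ is bounded in $X_1^3$. Thus $(\gamma-A_0)f\to0$.

By (C), $\gamma\to0$, and we may renormalize so that $f=U'-b\dot U+\tilde r$, with $b\to0$ and $\tilde r=Q\tilde r=O(k^2+|\sigma|)$. Eq. (6) now gives $\sigma=O(k^2+k|b|)$. Pairing Eq. (5) with $\eta$ and with $U$, we obtain

$$\gamma=b(1+o(1))+O(k^2),\qquad-36\gamma b=\left(\tfrac{1536}5+o(1)\right)k^2 .$$

Along a subsequence, $b/k$ and $\gamma/k$ therefore tend to the same value $\Gamma_0$. Eqs. (9) and (10) show that $\Sigma$ and $r$ converge as well, so the eigenpairs lie on one of the branches already constructed. We have proved:

**Theorem 1.** *There is a $k_0>0$ such that, for $0<k<k_0$, $A_k$ has exactly two eigenvalues with positive real part. They are*

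$$\gamma=\pm i\sqrt{\frac{128}{15}}\left(k-\frac{225}{184}k^2\right)+\frac{319}{345}k^2+O(k^3). \tag{16}$$

## 4. Finite wavenumber analysis

In this section $k\ge4/3$. We first determine when $\gamma=0$ is an eigenvalue in $X_1$. For $0\le\theta\le1$, define the compact operator

$$K_\theta f=(4+m-\partial_x^2)^{-1}\Big(Uf-12\theta\int_x^\infty ST\,G_kf\,dx'\Big)$$

on $X_1$. Then $K_1=K(0,k)$, while $\theta=0$ corresponds to the ZK equation. A fixed point of $K_\theta$ is bounded and continuously differentiable, and it satisfies

$$(L-m)f=12\theta\int_x^\infty ST\,G_kf\,dx'. \tag{17}$$

The Pöschl–Teller operator $L$ has continuous spectrum $(-\infty,-4]$ and eigenvalues $5$, $0$ and $-3$. The first two eigenfunctions are $\mathrm{sech}^3x$ and $ST$.

### 4.1 The odd part

The odd part of Eq. (17) can be written $f_o=\theta\mathcal Mf_o$, where

$$\mathcal Mf=12(m-L)^{-1}\int_0^xST\,G_kf\,dx' .$$

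On odd functions $-L\ge0$. The Dirichlet Green's functions of $m-L$ and $m-\partial_x^2$ on $x>0$ are therefore positive, and $\mathcal M$ preserves positivity there.

We use the comparison function

$$F=T\left[1+(0.1+1.6/m)S+1.2S^2/m\right],\qquad G_kF=T(1+0.1S).$$

For $x>0$,

$$12\int_0^xST\,G_kF\,dx'=T(4.16-3.92S-0.24S^2)\le T(4.16-3.92S).$$

Since $(m-L)T=(m+4)T-10ST$ and $(m-L)ST=mST$, it follows that

$$\frac{m(F-\mathcal MF)}T\ge m\Big(1-\frac{4.16}{m+4}\Big)+\Big(5.52+\frac m{10}-\frac{41.6}{m+4}\Big)S+1.2S^2 .$$

The right side increases with $m$. At $m=16/9$ it exceeds $0.49-1.51S+1.2S^2$, whose discriminant is negative. Hence $\mathcal MF\le(1-c)F$ for some $c>0$.

Iterating the bound $|f_o|\le CF$ gives $f_o=0$. Every fixed point of $K_\theta$ is thus even and, since it lies in $X_1$, square integrable.

### 4.2 The even part

We identify even functions with $L^2(0,\infty)$. Eq. (17) becomes

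$$(L-m-\theta B)f=0,\qquad B=\mathcal IG_k,\qquad\mathcal Ih=12\int_x^\infty STh\,dx' .$$

Let $\phi=\sqrt{15/8}\,\mathrm{sech}^3x$, and let $\Pi$ be the orthogonal projection onto $\phi^\perp$. On this subspace $L\le-3$.

Take $h=ST^2$. Then $\mathcal Ih=3S^2-2S^3$, and

$$\mathcal I^*\mathcal Ih=12\left(1+\tfrac13T^2-\tfrac25T^4\right)h\le\tfrac{77}6h .$$

Schur's test gives $\|\mathcal I\|^2\le77/6$. In addition,

$$\|\mathcal I\|_{HS}^2=144\int_0^\infty xS^2T^2dx=\tfrac{12}5+\tfrac{96}5\ln2<15.71,$$

$$\|\mathcal I^*\phi\|^2\ge\frac{\langle\phi,\mathcal Ih\rangle^2}{\|h\|^2}=\frac{15}8\Big(\frac{25\pi}{128}\Big)^2\frac{35}2>12.35 .$$

Now $\|\Pi\mathcal I\|_{HS}^2=\|\mathcal I\|_{HS}^2-\|\mathcal I^*\phi\|^2$ and $\|G_k\|\le1$, so

$$\|B\|\le\|\mathcal I\|\le\sqrt{77/6}<3.59,\qquad\|\Pi B\|<1.84 . \tag{18}$$

The compression of $m-L+\theta B$ to $\phi^\perp$ is therefore invertible. There is a unique $f=\phi+f_\perp$, with $f_\perp\perp\phi$, such that

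$$(L-m-\theta B)f=D\phi,\qquad D(k,\theta)=5-m-\theta\langle b,f\rangle,\qquad b\equiv B^*\phi . \tag{19}$$

The operator $K_\theta$ has a nonzero fixed point precisely when $D=0$.

To estimate $D$, we use an exact eigenfunction of $B$. The identity $(m-\partial_x^2)\,\mathrm{sech}^kx=k(k+1)\,\mathrm{sech}^{k+2}x$ gives

$$B\,\mathrm{sech}^{k+2}x=\lambda\,\mathrm{sech}^{k+2}x,\qquad\lambda=\frac{12k}{(k+1)(k+2)}<2.06 .$$

Normalize this function as $e=\phi+e_\perp$. From $5-L=(-\partial_x+3T)(\partial_x+3T)$ we obtain

$$8\|e_\perp\|^2\le\|e'+3Te\|^2=\frac{(k-1)^2}{2k+5}\left(1+\|e_\perp\|^2\right).$$

Moreover, $(m-L)f_\perp=-\theta[\lambda e_\perp+\Pi B(f_\perp-e_\perp)]$. Combining these relations with (18), we find

$$\|e_\perp\|\le\varepsilon\equiv\frac{k-1}{\sqrt{39+18k-k^2}},\qquad\|f_\perp\|\le\frac{3.9\,\varepsilon}{m+1.16}. \tag{20}$$

Since $\langle b,e\rangle=\lambda$, we also have

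$$\langle b,f\rangle=\lambda+\langle\Pi b,f_\perp-e_\perp\rangle . \tag{21}$$

Three properties of $D$ follow.

*(i) $D>0$ for $16/9\le m\le5/2$ and all $\theta$.* Both bounds in (20) increase with $k$ on this interval, so $\|e_\perp\|<0.073$ and $\|f_\perp\|<0.077$. Suppose that $D\le0$. Then $\langle b,f\rangle\ge2.5$, and so $\langle b,\phi\rangle\ge2.5-3.59(0.077)>2.2$. This gives $\|\Pi b\|^2<77/6-2.2^2<8$. Eq. (21) now yields $\langle b,f\rangle<2.06+0.15\sqrt8<2.5$, a contradiction.

*(ii) $D(2,1)<0$.* At $k=2$ we have $\lambda=2$, $\|e_\perp\|<0.12$ and $\|f_\perp\|<0.1$. Hence $D<-1+3.59(0.22)<0$.

*(iii) $D(k,1)$ is strictly decreasing for $m\ge5/2$.* Let $f^*=\phi+f_\perp^*$ solve $(L-m-B^*)f^*=D\phi$. Differentiating Eq. (19) and pairing with $f^*$ gives

$$\partial_mD=-\langle f^*,f\rangle-\langle f^*,\mathcal I(\partial_mG_k)f\rangle .$$

Here $\partial_mG_k=G_k(1-G_k)/m$ has norm at most $1/(4m)\le0.1$. By (18),

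$$\frac{\|f_\perp\|}{\|f\|}\le\frac{1.84}{5.5}<0.335,\qquad\frac{\|f_\perp^*\|}{\|f^*\|}\le\frac{3.59}{5.5}<0.653 .$$

These ratios are the sines of the angles that $f$ and $f^*$ make with $\phi$. The cosine of the sum of the two angles exceeds $0.49$. Consequently $\partial_mD\le(-0.49+0.359)\|f\|\|f^*\|<0$.

It follows that $D(k,1)$ has exactly one zero $k_c$ in $k\ge4/3$, and that

$$\sqrt{5/2}<k_c<2. \tag{22}$$

This is the only wavenumber $k\ge4/3$ at which $0$ is an eigenvalue in $X_1$.

### 4.3 Exclusion of oscillatory modes

We next show that, for $m\ge5/2$, $A_k$ has at most one eigenvalue in $X_1$ with $\mathrm{Re}\,\gamma\ge0$. By (A), we may work in $X_a$ with $a=2k/5$. Put $z=e^{ax}f$ and $\tilde A=e^{ax}A_ke^{-ax}$. Then

$$q(z)\equiv-\frac1a\,\mathrm{Re}\int\bar z\,\tilde Az=\int\left[3|z'|^2+(4+0.84m-12S)|z|^2\right]-\frac{30}k\,\mathrm{Re}\int ST\bar z\,Mz .$$

The operator $M=e^{ax}(1-G_k)e^{-ax}$ has symbol $\zeta^2/(1+\zeta^2)$, where $\zeta=\xi/k+2i/5$.

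Write $M=\partial_x/(3k)+M_1$ and $X=\xi^2/m$. The symbol of $M_1$ satisfies

$$|M_1|^2=\frac{X^2-\frac{16}{75}X+0.0256}{(X+0.36)(X+1.96)}+\frac X9\le0.04+\frac7{24}X .$$

Indeed, the fraction is at most $0.04+0.18X$. After denominators are cleared, this follows from the positivity of $0.18X^2-0.5424X+0.433$.

We integrate the $\partial_x$ term by parts, using $(ST)'=3S^2-2S$. We bound the remaining term by

$$\frac{30}k\|STz\|\,\|M_1z\|\le\frac{75}{2m}\|STz\|^2+6\|M_1z\|^2 .$$

With $\tau=5/(2m)\in(0,1]$, the result is the inequality of quadratic forms

$$q\ge\tau H_1+(1-\tau)H_0+3.76+0.84m, \tag{23}$$

where

$$H_0=-3\partial_x^2-12S,\qquad H_1=-2.3\,\partial_x^2-16S-9S^2+15S^3 .$$

Since $H_0\ge2(-\partial_x^2-6S)$, its two lowest eigenvalues are at least $-8$ and $-2$. For $H_1$ we use the functions

$$y_0=\exp\Big(-\int_0^xT(1.9-0.3S-0.8S^2)\,dx'\Big),\qquad y_1=T\exp\Big(-\int_0^xT(1.2-0.5S)\,dx'\Big).$$

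Direct differentiation gives

$$H_1y_0/y_0=-8.303+S\,(0.675+0.453S-2.089S^2-0.368S^3+1.472S^4),$$

$$H_1y_1/y_1=-3.312+S\,(5.252-18.085S+15.575S^2).$$

For $0\le S\le1$, the first polynomial in parentheses is at least $0.675-2.004S^2+1.472S^4>-0.01$. The second has negative discriminant.

A positive supersolution bounds the spectrum from below. Hence $H_1\ge-8.32$, and $H_1\ge-3.32$ on odd functions. The potential is even, so the latter bound applies to the second eigenvalue.

By Ky Fan's minimum principle, the trace of a quadratic form on a two-dimensional subspace is at least the sum of its two lowest eigenvalues. For any orthonormal $z_1,z_2$, Eq. (23) therefore gives

$$q(z_1)+q(z_2)\ge-11.64+2(5.86)>0 .$$

If $\gamma$ and $\gamma'$ were distinct eigenvalues with nonnegative real parts, the trace of $q$ on the span of their eigenfunctions would be $-\mathrm{Re}(\gamma+\gamma')/a\le0$. There is thus at most one such eigenvalue. It is real, because $A_k$ is real. For $m\ge6$, Eq. (23) gives $q>0$, and there is none.

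### 4.4 The unstable band

We use the Leray–Schauder degree in the real space $X_1$ [11]. If $K$ is compact and linear and $1-K$ is invertible, the degree of $1-K$ is $(-1)^n$, where $n$ counts the real eigenvalues of $K$ exceeding $1$, with algebraic multiplicity. The degree is constant along continuous invertible families.

The nonzero eigenvalues of $K_0$ are the simple Pöschl–Teller values

$$\frac{12}{(\kappa+n)(\kappa+n+1)},\qquad\kappa=\sqrt{4+m},\quad n=0,1,\dots$$

For $0<k<2$, exactly one of them exceeds $1$. By (i), the degree of $1-K(0,k)$ is then $-1$ at $k=4/3$, and it keeps this value for $4/3\le k<k_c$. By (B), the degree of $1-K(\gamma,k)$ is $+1$ for large real $\gamma$. Hence $A_k$ has a real eigenvalue $\gamma>0$, and by (A) its eigenfunction lies in $H^3$.

At $k=k_c$, zero is an eigenvalue in $X_1$, so Section 4.3 rules out growing modes.

In $(k_c,\infty)$, the set of unstable $k$ is open by (B). It is also closed: unstable eigenvalues lie in $(0,5]$, any limit of them is an eigenvalue in $X_1$, and this limit cannot be $0$. The set contains no $k\ge\sqrt6$, so it is empty. We have proved:

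**Theorem 2.** *There is a number $k_c$, with $\sqrt{5/2}<k_c<2$, such that a wavenumber $k\ge4/3$ is unstable if and only if $k<k_c$. For $4/3\le k<k_c$, $A_k$ has a real positive eigenvalue. For $\sqrt{5/2}\le k<k_c$, it has no other unstable eigenvalue.*

## 5. Nonlinear analysis

Let $\Omega$ be the plane or the cylinder $\mathbb R\times(\mathbb R/\ell\mathbb Z)$. On the cylinder, the admissible wavenumbers are the multiples of $2\pi/\ell$. Put $\ell_c=2\pi/k_c<4$.

By Theorem 2 and (C), no admissible wavenumber is unstable if $\ell\le\ell_c$. One is unstable whenever $n\ell_c<\ell\le3\pi n/2$ for some integer $n\ge1$, and these intervals cover all $\ell\ge24$.

Assume that some admissible wavenumber is unstable. Let $\Lambda\in(0,5]$ be the supremum of the admissible growth rates, and put $\mu=3\Lambda/4$. Choose a compact set $J=-J$ of nonzero wavenumbers, carrying continuous eigenpairs $(\gamma(k),f_1(\cdot\,;k))$ with $\|f_1\|_{L^2}=1$ and $\mathrm{Re}\,\gamma(k)\ge\mu$. We take the pairs at $\pm k$ to be complex conjugates.

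On the cylinder, $J$ consists of two points, and integrals over $J$ are sums. On the plane, $J$ consists of two short intervals. These exist by analytic perturbation theory [10], since $A_k$ is analytic for $k>0$. Define

$$R(t)=\|e^{\gamma(\cdot)t}\|_{L^2(J)},\qquad\text{so that}\quad R'\ge\mu R .$$

We seek an approximate solution $v^a=\sum_{n=1}^N\delta^nv_n$ of Eq. (2), with

$$v_n=\int_{J^n}f_n(x;k_1,\dots,k_n)\exp\sum_{j=1}^n\left[\gamma(k_j)t+ik_jy\right]dk_1\cdots dk_n .$$

For $n\ge2$ we require

$$(\partial_t-\mathcal A)v_n=\sum_{p=1}^{n-1}\mathcal N(v_p,v_{n-p}).$$

This determines $f_n$ from the earlier coefficients by inversion of $\sum_j\gamma(k_j)-A_{|\sum_jk_j|}$. The inverse exists because $\mathrm{Re}\sum_j\gamma(k_j)\ge2\mu>\Lambda$.

The inverse is also bounded uniformly on $J^n$. Indeed, $J^n$ is compact, and $A_k:H^3\to L^2$ is norm continuous in $k$, even at $k=0$, since $\|U'G_k\|_{HS}=O(\sqrt k)$. The differential equation then bounds $f_n$ uniformly in every $H^s$.

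The $v_n$ are real. Plancherel's theorem and Young's convolution inequality give

$$\|v_n(t)\|_{H^s}\le C_{n,s}R(t)^n,\qquad\|v_1(t)\|_{L^2}=cR(t), \tag{24}$$

with $c>0$. While $\delta R\le1$, the residual of $v^a$ in Eq. (2) is therefore at most $C_N(\delta R)^{N+1}$ in $H^3$.

Let $v=v^a+w$ solve Eq. (2), with $w(0)=0$. The constant coefficient terms in the equation for $w$ are skew-adjoint. Every other term containing a derivative of $w$ has the form $\mathbf b\cdot\nabla w$, with $\mathbf b$ real. The standard commutator estimate is

$$|\langle\mathbf b\cdot\nabla w,w\rangle_{H^3}|\le C\|\mathbf b\|_{H^3}\|w\|_{H^3}^2 .$$

It also holds with the $W^{3,\infty}$ norm of $\mathbf b$, which covers $\mathbf b=(U,0)$. With parabolic regularization, these estimates give a unique smooth solution for as long as its $H^3$ norm stays bounded. They also give

$$\frac d{dt}\|w\|_{H^3}\le c_1\left(1+\|v^a\|_{H^4}+\|w\|_{H^3}\right)\|w\|_{H^3}+C_N(\delta R)^{N+1},$$

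where $c_1$ does not depend on $N$.

Fix $N$ with $(N+1)\mu>3c_1$. As long as $\delta R$, $\|v^a\|_{H^4}$ and $\|w\|_{H^3}$ are at most $1$, Gronwall's inequality and $R'\ge\mu R$ imply

$$\|w\|_{H^3}\le C_N'(\delta R)^{N+1}. \tag{25}$$

Choose a small $\epsilon>0$, independent of $\delta$, and define $t_\delta$ by $\delta R(t_\delta)=\epsilon$. By Eqs. (24) and (25) and continuity, the solution and these bounds persist until $t_\delta=O(|\ln\delta|)$. At that time, the part of $v$ with transverse wavenumbers in $J$ has $L^2$ norm at least $c\epsilon-C\epsilon^2\ge c\epsilon/2$. Since $0\notin J$, we have proved:

**Theorem 3.** *Let $\Omega$ be the plane, or a cylinder that admits an unstable wavenumber. In particular, the period may satisfy $\ell_c<\ell\le3\pi/2$ or $\ell\ge24$. There is an $\epsilon_0>0$ such that, for every small $\delta>0$, Eq. (1) has a smooth solution on an interval $[0,t_\delta]$, with $t_\delta=O(|\ln\delta|)$, for which*

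$$\|u(0)-U\|_{H^s(\Omega)}\le C_s\delta\quad\text{for all }s,\qquad\inf_{g}\|u(t_\delta)-g\|_{L^2(\Omega)}\ge\epsilon_0 .$$

*The infimum is over all functions $g$ of $x$ alone, and so includes line solitons of every amplitude and position.*

## 6. Conclusions

Line solitons of the electromigration equations (1) are unstable, both spectrally and nonlinearly. Long transverse waves oscillate as they grow, and their growth rate is

$$\mathrm{Re}\,\gamma=\frac{319}{345}k^2+O(k^3).$$

The coefficient is about 73% larger than the value obtained when the potential ahead of the soliton is omitted.

There are also purely growing modes for $4/3\le k<k_c$, and no growing modes for $k\ge k_c$. The cutoff lies below the ZK value $\sqrt5$ [2,4]. For a soliton of height $H$ on a film of thickness $h_0$, the unit of length in Eq. (1) is $(2h_0^3/H)^{1/2}$. The critical transverse wavelength lies between $\pi$ and $4$ times this length.

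Two questions remain open. We have not determined the spectrum for $k_0\le k<4/3$, so we do not know whether a stable window separates the oscillatory modes from the purely growing ones. For periods $\ell\le\ell_c$ we have proved spectral stability, but not nonlinear stability.
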